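\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,bbm,cite,hyperref}
\allowdisplaybreaks[4]

\newcommand{\one}{\mathbbm{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cc}{\complement}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{MIT bag as an infinite mass limit in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

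\begin{abstract}
Dirac operators with a large mass outside a domain are shown to converge to the MIT bag operator in the norm resolvent sense for every Lipschitz domain with compact boundary, in any dimension. Earlier results excluded reentrant corners. In the plane the limit exists for all bounded domains, with no condition on the boundary. In dimensions $n\ge4$ this is false, and the convergence in Lipschitz domains can be arbitrarily slow. We also extend the $H^1$-self-adjointness beyond convex domains and obtain the rate $1/M$ for the eigenvalues in all bounded convex domains.
\end{abstract}

\maketitle

\section*{Introduction}

Let $n\ge2$ and $N:=2^{[\frac{n+1}{2}]}$. Fix anticommuting Hermitian $N\times N$ matrices $\alpha_1,\dots,\alpha_n,\beta$ whose squares are the identity, and put $D_m:=-\rmi\alpha\cdot\nabla+m\beta$ for $m\in\RR$. For an open set $\Omega\subset\RR^n$ with complement $\Omega^\cc$ consider the self-adjoint operator
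\[
B^\Omega_{m,M}:=D_0+(m\one_\Omega+M\one_{\Omega^\cc})\beta,\qquad \dom B^\Omega_{m,M}=H^1(\RR^n,\CC^N).
\]
Following \cite{BM}, one expects that for $M\to+\infty$ it turns into the MIT bag operator $A^\Omega_m$, which is $D_m$ in $\Omega$ with the boundary condition $f=-\rmi\beta\alpha\cdot\nu f$, where $\nu$ is the outer unit normal. This \emph{infinite mass limit} is understood as
\begin{equation}\label{res}
r(M):=\big\|(B^\Omega_{m,M}-z)^{-1}-(A^\Omega_m-z)^{-1}\oplus0\big\|\xrightarrow{M\to+\infty}0,\qquad z\in\CC\setminus\RR,
\end{equation}
or, for bounded $\Omega$, in the weaker form
\begin{equation}\label{eig}
E_j\big((B^\Omega_{m,M})^2\big)\xrightarrow{M\to+\infty}E_j\big((A^\Omega_m)^2\big),\qquad j=1,2,\dots,
\end{equation}
where $E_j$ is the $j$-th min-max value.

For smooth $\Omega$ see \cite{SV,ALTMR,MOBP} for \eqref{eig} and \cite{BCLTS,BBZ} for \eqref{res}. Pankrashkin \cite{P} proved that $A^\Omega_m$ is self-adjoint on an $H^1$-domain if $\Omega$ is bounded and convex. He also obtained \eqref{eig} if, in addition, the boundary is piecewise smooth with bounded mean curvature. At a reentrant corner the $H^1$-regularity is lost \cite{LTOB}. Self-adjointness on an $H^{1/2}$-domain holds for all Lipschitz $\Omega$ with compact boundary, see \cite{Ben,BHSS} for $n\le3$ and \cite{BKMP} for all $n$; the paper \cite{Ben} also treats uniformly rectifiable domains in $\RR^3$.

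The strongest result on the infinite mass limit known to us is due to Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP}. They prove \eqref{res} for those Lipschitz domains for which the Robin Laplacian with parameter $M$ in the exterior is bounded below by $-M^2-o(M^2)$. This covers locally $C^1$-convexifiable domains, and it gives $r(M)=O(M^{-1/2})$ for convex ones. The assumption fails for general Lipschitz domains, for example for every non-convex polygon \cite{LP}. Our first goal is to remove it.

\begin{definition}\label{def-adm}
Let $\Omega\subset\RR^n$ be open with non-empty compact boundary $\Sigma$, and let $\sigma$ be the restriction of the Hausdorff measure $\cH^{n-1}$ to $\Sigma$. We call $\Omega$ \emph{admissible} if there is $C>0$ such that for all $x\in\Sigma$ and $r\in(0,1]$
\[
\sigma\big(B(x,r)\big)\le Cr^{n-1},\qquad \min\big\{|B(x,r)\cap\Omega|,\,|B(x,r)\setminus\Omega|\big\}\ge r^n/C.
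\]
\end{definition}

All Lipschitz domains with compact boundary are admissible. An admissible set has finite perimeter, so $\nu$ is defined $\sigma$-a.e. Let $W(\Omega)$ consist of all $f\in L^2(\Omega,\CC^N)$ with $D_0f\in L^2(\Omega,\CC^N)$ for which there is $\varphi\in L^2(\Sigma,\CC^N)$ such that
\begin{equation}\label{tracedef}
\langle D_0f,\psi\rangle_\Omega-\langle f,D_0\psi\rangle_\Omega=\langle-\rmi\alpha\cdot\nu\,\varphi,\psi\rangle_\Sigma\quad\text{for all }\psi\in C_c^\infty(\RR^n,\CC^N).
\end{equation}
Here and below a subscript indicates the set over which an $L^2$-product or norm is taken. The function $\varphi$ is unique. We call it the trace of $f$, denote it again by $f$, and define
\[
A^\Omega_mf:=D_mf,\qquad\dom A^\Omega_m:=\{f\in W(\Omega):\ f=-\rmi\beta\alpha\cdot\nu f\text{ on }\Sigma\}.
\]

\begin{theorem}[Infinite mass limit]\label{thm-limit}
Let $\Omega\subset\RR^n$ be admissible and $m\in\RR$. Then $A^\Omega_m$ is self-adjoint and \eqref{res} holds. If $\Omega$ is bounded, then $A^\Omega_m$ has compact resolvent and \eqref{eig} holds.
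\end{theorem}

For Lipschitz $\Omega$ our operator extends the self-adjoint operator of \cite{BKMP}, so the two coincide. It is natural to ask whether the limit exists with no hypothesis on the boundary at all. The answer depends on the dimension. By a domain we mean a connected open set.

\begin{theorem}[Planar domains]\label{thm-plane}
Let $\Omega\subset\RR^2$ be any bounded domain. There is a self-adjoint operator $A^\Omega_0$ in $L^2(\Omega,\CC^2)$, acting as $D_0$ and having compact resolvent, such that \eqref{res} and \eqref{eig} hold with $A^\Omega_m:=A^\Omega_0+m\beta$ for all $m\in\RR$.
\end{theorem}

\begin{theorem}[Counterexamples]\label{thm-counter}
Let $n\ge4$.
\begin{itemize}
\item[(a)] There is a bounded domain $\Omega\subset\RR^n$ such that, for $M\to+\infty$, the operators $(B^\Omega_{1,M})^{-1}$ have no weak limit and $E_1\big((B^\Omega_{1,M})^2\big)$ has no limit.
\item[(b)] For every non-increasing $\omega:[1,\infty)\to(0,\infty)$ tending to $0$ there is a bounded Lipschitz domain with $\limsup_{M\to+\infty}r(M)/\omega(M)=\infty$ for all $m$ and $z$.
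\item[(c)] The infimum of $|\Omega|^{2/n}E_1\big((A^\Omega_0)^2\big)$ over bounded Lipschitz domains is zero.
\end{itemize}
\end{theorem}

Thus for $n\ge4$ some assumption on the boundary is necessary in Theorem~\ref{thm-limit}, and no rate can be added to its conclusion. Part (c) says that no Faber--Krahn inequality holds in these dimensions; see \cite{AQ} for the planar problem. We do not know whether the limit exists for all bounded domains in $\RR^3$.

Finally we return to the setting of \cite{P}. Write $\Per$ for the perimeter.

\begin{theorem}[Regularity and rate]\label{thm-rate}
Let $\Omega\subset\RR^n$ be a bounded Lipschitz domain and $m\in\RR$.
\begin{itemize}
\item[(a)] One has $\dom A^\Omega_m\subset H^1(\Omega,\CC^N)$ if there is $\Lambda\ge0$ with
\begin{equation}\label{meanconv}
\Per(\Omega)\le\Per(E)+\Lambda|E\setminus\Omega|\quad\text{for all bounded measurable }E\supset\Omega.
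\end{equation}
\item[(b)] If $\Omega$ is convex, then for all $z\in\CC\setminus\RR$ and all $j$
\begin{gather*}
\big\|\one_\Omega(B^\Omega_{m,M}-z)^{-1}\one_\Omega-(A^\Omega_m-z)^{-1}\oplus0\big\|=O(1/M),\\
E_j\big((B^\Omega_{m,M})^2\big)=E_j\big((A^\Omega_m)^2\big)+O(1/M).
\end{gather*}
\end{itemize}
\end{theorem}

Condition \eqref{meanconv} is a variational form of a lower bound for the mean curvature. Convex domains satisfy it with $\Lambda=0$, so (a) contains the self-adjointness theorem of \cite{P}. The order $1/M$ in (b) is that of the first correction term for smooth domains \cite{ALTMR}.

Our starting point is that $\beta B^\Omega_{m,M}$ is a symmetric positive system in the sense of Friedrichs \cite{F}, in which $M$ acts as an absorption. Large absorption limits of such systems were studied for smooth boundaries by Rauch and Bardos \cite{R,BR}. Section~\ref{sec-prelim} collects the tools, and Section~\ref{sec-limit} proves Theorem~\ref{thm-limit} without using curvature or singular integrals. Theorem~\ref{thm-plane} is derived in Section~\ref{sec-plane} from a monotonicity in $M$, which rests on the similarity principle for generalized analytic functions \cite{V}. The device of squaring the spinor used there is familiar from the Ising model \cite{Sm}. In Section~\ref{sec-counter} we show that for $n\ge4$ fine wrinkles of the boundary change the boundary condition, and we iterate this effect in the spirit of Wolff's snowflakes \cite{W}. Section~\ref{sec-rate} contains the proof of Theorem~\ref{thm-rate}.

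\section{Preliminaries}\label{sec-prelim}

Functions on $\Omega$ are extended by zero, $M\ge1$, and test functions are elements of $C^\infty_c(\RR^n,\CC^N)$. The matrices $\gamma_k:=-\rmi\beta\alpha_k$ are Hermitian, have square $1$, and anticommute with each other and with $\beta$. Put
\[
S:=\gamma\cdot\nabla=\beta D_0,\qquad P_\pm:=\tfrac12(1\pm\gamma\cdot\nu).
\]
The boundary condition reads $P_-u=0$. Identity \eqref{tracedef} for $u\in W(\Omega)$ with trace $\varphi$ means that
\begin{equation}\label{distr}
S(\one_\Omega u)=\one_\Omega Su-(\gamma\cdot\nu)\varphi\,\sigma\quad\text{in }\cD'(\RR^n).
\end{equation}

\subsection{Resolvents}
The operator $S$ is skew-adjoint in $L^2(\RR^n,\CC^N)$. Hence for any measurable $\Omega$ the operator
\[
R_M=R^\Omega_M:=(S+\one_\Omega+M\one_{\Omega^\cc})^{-1}=(B^\Omega_{1,M})^{-1}\beta
\]
is well defined, and $u=R_Mf$ satisfies
\begin{equation}\label{energy}
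\|u\|^2_\Omega+M\|u\|_{\Omega^\cc}^2=\Re\langle f,u\rangle\le\|f\|^2.
\end{equation}
In particular $\|u\|_{H^1}\le CM\|f\|$. The resolvent identity and the embedding $H^1\subset L^{2n/(n-1)}$ give
\begin{equation}\label{cont}
\|R^\Omega_M-R^{\Omega'}_M\|\le CM^2\,|\Omega\triangle\Omega'|^{1/(2n)}.
\end{equation}

To pass between different parameters, let $m_0\in\RR$ be such that $T_M:=(B^\Omega_{m_0,M})^{-1}$ is uniformly bounded and $T:=(A^\Omega_{m_0})^{-1}\oplus0$ is bounded, with $A^\Omega_{m_0}$ self-adjoint. Put
\[
X_M:=(B^\Omega_{m,M}-z)^{-1},\qquad X:=(A^\Omega_m-z)^{-1}\oplus0,\qquad Y:=(m-m_0)\beta\one_\Omega-z.
\]
Then $X_M=(1-X_MY)T_M=T_M(1-YX_M)$, and similarly for $X$ and $T$. Therefore
\begin{equation}\label{change}
\begin{aligned}
X_M-X&=(1-X_MY)(T_M-T)(1-YX),\\
T_M-T&=(1+T_MY)(X_M-X)(1+YT).
\end{aligned}
\end{equation}
So $r(M)$ is comparable to $\|T_M-T\|$. For $z=\rmi$ one has $X_M^*X_M=\big((B^\Omega_{m,M})^2+1\big)^{-1}$, so \eqref{res} implies \eqref{eig} by the min-max principle whenever $X$ is compact.

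\subsection{Traces}
Let $\Omega$ be admissible. We use the following facts from \cite[Ch.~3]{AFP}. The set $\Sigma$ equals the essential boundary of $\Omega$, so it is countably $\cH^{n-1}$-rectifiable and $\nabla\one_\Omega=-\nu\sigma$. At $\sigma$-a.e.\ point the blow-up of $\Omega$ is a half-space. By the relative isoperimetric inequality, $\sigma(B(x,r))\ge cr^{n-1}$ for $x\in\Sigma$ and $r\le1$. We say that a measure $\mu$ has \emph{growth constant} $C_0$ if $\mu(B(x,r))\le C_0r^{n-1}$ for all balls in $\RR^n$. The measure $\sigma$ has a finite growth constant.

\begin{lemma}\label{lem-trace}
If $\mu$ has growth constant $C_0$, then $\int|\psi|^2\dd\mu\le C(n,C_0)\|\psi\|^2_{H^{3/4}(\RR^n)}$ for all test functions $\psi$. In particular, for $u\in W(\Omega)$,
\begin{equation}\label{h14}
\|\one_\Omega u\|_{H^{1/4}(\RR^n)}\le C\big(\|u\|_\Omega+\|Su\|_\Omega+\|u\|_\Sigma\big),
\end{equation}
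where $C$ depends only on $n$ and on the growth constant of $\sigma$.
\end{lemma}

\begin{proof}
By duality, the first claim amounts to the boundedness in $L^2(\mu)$ of the operator whose kernel is the Bessel kernel of order $3/2$. This kernel is at most $C|x-y|^{3/2-n}e^{-|x-y|/2}$, so the Schur test applies. Now \eqref{distr} bounds $S(\one_\Omega u)$ in $H^{-3/4}$, and $S$ is elliptic.
\end{proof}

\begin{lemma}[Weak solutions]\label{lem-weak}
Let $\Pi$ be a bounded measurable matrix function on $\Sigma$, and let $u,f\in L^2(\Omega,\CC^N)$ satisfy
\[
\big|\langle f,\psi\rangle_\Omega-\langle u,(1-S)\psi\rangle_\Omega\big|\le C\|\Pi\psi\|_\Sigma\quad\text{for all test functions }\psi.
\]
Then $u\in W(\Omega)$, $(S+1)u=f$ in $\Omega$, and $(\gamma\cdot\nu)u=\Pi^*\xi$ on $\Sigma$ for some $\xi\in L^2(\Sigma,\CC^N)$.
\end{lemma}

\begin{proof}
By the Riesz theorem the expression under the modulus equals $\langle\xi,\Pi\psi\rangle_\Sigma$ for some $\xi$. This is \eqref{distr} with $Su=f-u$ and $(\gamma\cdot\nu)\varphi=\Pi^*\xi$.
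\end{proof}

\begin{lemma}[Green's formula]\label{lem-green}
For all $u,v\in W(\Omega)$ one has
\[
\langle Su,v\rangle_\Omega+\langle u,Sv\rangle_\Omega=\langle(\gamma\cdot\nu)u,v\rangle_\Sigma.
\]
\end{lemma}

\begin{proof}
Let $\rho_r$ be a radial mollifier supported in $B(0,r)$, $r\le1$, and put $u_r:=(\one_\Omega u)*\rho_r$ and $v_r:=(\one_\Omega v)*\rho_r$. Test \eqref{distr} for $v$ with $u_r$ and compute $Su_r$ from \eqref{distr} for $u$. This gives
\[
\langle Su,v_r\rangle_\Omega+\langle u_r,Sv\rangle_\Omega=\langle(\gamma\cdot\nu)u,v_r\rangle_\Sigma+\langle u_r,(\gamma\cdot\nu)v\rangle_\Sigma.
\]
So it suffices to show that $u_r\to\varphi/2$ in $L^2(\Sigma)$ for $r\to0$, where $\varphi$ is the trace of $u$.

Let $K(x):=\gamma\cdot x/(|\mathbb S^{n-1}||x|^n)$ be the fundamental solution of $S$, and let $p_r(x):=r(r+|x|)^{-n}$. For $B=B(x,r)$ and all $a\in\RR^n$ one has
\[
|B|^{-2}\int_B\int_B|K(y-a)-K(y'-a)|\,\dd y\,\dd y'\le Cp_r(x-a).
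\]
Indeed, for $|x-a|\le2r$ integrate the two terms separately, and otherwise use the mean value theorem. Suppose that $w\in L^1$ has compact support and vanishes in $\Omega^\cc$, and that $Sw$ is a finite measure. Then $w=K*Sw$. For $x\in\Sigma$ we restrict $y'$ to $B\setminus\Omega$, which has measure at least $r^n/C$, and obtain
\begin{equation}\label{poinc}
r^{-n}\int_{B(x,r)}|w|\,\dd y\le C\int p_r(x-a)\,\dd|Sw|(a).
\end{equation}

Fix $\zeta\in C_c^\infty(\RR^n)$ equal to $1$ in the $1$-neighborhood of $\Sigma$. Apply \eqref{poinc} to $w:=\zeta\one_\Omega\,(u-\varphi(x))$. By \eqref{distr}, the part of $Sw$ carried by $\Sigma$ is $-(\gamma\cdot\nu)(\varphi-\varphi(x))\sigma$. Hence
\begin{align*}
\big|u_r(x)-\varphi(x)(\one_\Omega*\rho_r)(x)\big|&\le C\int_\Sigma p_r(x-a)|\varphi(a)-\varphi(x)|\,\dd\sigma(a)\\
&\quad+C\int_{\Omega\cap\supp\zeta}p_r(x-a)\big(|Su(a)|+|u(a)|+|\varphi(x)|\big)\dd a.
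\end{align*}
Uniformly in $x\in\RR^n$ we have $\int p_r(x-a)\,\dd\sigma(a)\le C$ and $\int_{\supp\zeta}p_r(x-a)\,\dd a\le Cr\log(2/r)$. By the Schur test the second term tends to $0$ in $L^2(\Sigma)$, and the first one has norm at most $C\|\varphi\|_\Sigma$. The first term is sublinear in $\varphi$ and tends to $0$ uniformly if $\varphi$ is Lipschitz. By density it tends to $0$ in $L^2(\Sigma)$ for every $\varphi$. It remains to note that $\one_\Omega*\rho_r\to1/2$ boundedly and $\sigma$-a.e.
\end{proof}

\subsection{The boundary layer}
For admissible $\Omega$ put
\[
d:=\dist(\cdot,\Omega),\qquad\eta_M:=e^{-Md},\qquad\dd\mu_M:=2M\eta_M^2\one_{\Omega^\cc}\,\dd x.
\]

\begin{lemma}\label{lem-layer}
The measures $\mu_M$ have a common growth constant. For $M\to+\infty$ one has $\mu_M\to\sigma$ and $(\nabla d)\mu_M\to\nu\sigma$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $\delta:=\dist(\cdot,\Sigma)$. We claim that
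\[
|B(x,r)\cap\{\delta<t\}|\le Ctr^{n-1}\quad\text{for all }x\in\RR^n,\ r,t>0.
\]
For $t\ge\min\{r,1\}$ this is clear, as $\Sigma$ is compact. Otherwise each $y$ in this set satisfies $\sigma(B(y,2t))\ge ct^{n-1}$, and we integrate this inequality in $y$ and use Fubini's theorem. Since $2Me^{-2M\delta}=\int_\delta^\infty4M^2e^{-2Mt}\dd t$, the growth bound follows. Next, $(\nabla d)\mu_M=-\nabla\eta_M^2\to-\nabla\one_\Omega=\nu\sigma$.

As $|\nabla d|\le1$, every weak limit point of $\mu_M$ dominates $\sigma$. By symmetry the same holds for the measures $\mu'_M:=2Me^{-2M\delta}\one_\Omega\,\dd x$. By \cite[Thm.~2.104]{AFP}, a compact countably $\cH^{n-1}$-rectifiable set with the lower bound $\sigma(B(x,r))\ge cr^{n-1}$ has Minkowski content $\sigma(\Sigma)$, that is, $|\{\delta<t\}|/(2t)\to\sigma(\Sigma)$ for $t\to0$. So the total mass of $\mu_M+\mu_M'$ tends to $2\sigma(\Sigma)$, and all limit points equal $\sigma$.
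\end{proof}

\section{Proof of Theorem \ref{thm-limit} (infinite mass limit)}\label{sec-limit}

The function $\beta v$ satisfies $P_+\beta v=0$ whenever $P_-v=0$. So Lemma~\ref{lem-green}, applied to $u$ and $\beta v$, shows that $A^\Omega_1=\beta(S+1)$ is symmetric. The same lemma gives
\begin{equation}\label{energy2}
\|u\|_\Omega^2+\tfrac12\|u\|_\Sigma^2=\Re\langle(S+1)u,u\rangle_\Omega,\qquad u\in\dom A^\Omega_1,
\end{equation}
so $A^\Omega_1$ is injective.

\begin{lemma}\label{lem-main}
Let $M_k\to+\infty$, $\|f_k\|\le1$, and $f_k\to f$ weakly in $L^2(\RR^n,\CC^N)$. Then $u_k:=R_{M_k}f_k$ converges in $L^2_{\rm loc}(\RR^n)$ to a function $u$ that vanishes in $\Omega^\cc$ and satisfies $u\in\dom A^\Omega_1$ and $(S+1)u=f$ in $\Omega$.
\end{lemma}

\begin{proof}
Write $M=M_k$ and $w_k:=\eta_Mu_k\in H^1(\RR^n,\CC^N)$. By \eqref{energy}, $\|w_k-u_k\|\le\|u_k\|_{\Omega^\cc}\le M^{-1/2}$. The product rule gives
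\begin{equation}\label{wk}
Sw_k+\one_\Omega u_k=\eta_Mf_k-h_k,\qquad h_k:=M\one_{\Omega^\cc}\eta_M(1+\gamma\cdot\nabla d)u_k.
\end{equation}
Almost everywhere in $\Omega^\cc$ we have $|\nabla d|=1$, hence $(1+\gamma\cdot\nabla d)^2=2(1+\gamma\cdot\nabla d)$. For a test function $\psi$, the Cauchy--Schwarz inequality and \eqref{energy} yield
\begin{equation}\label{key}
|\langle h_k,\psi\rangle|^2\le M\|u_k\|^2_{\Omega^\cc}\cdot M\big\|\eta_M(1+\gamma\cdot\nabla d)\psi\big\|^2_{\Omega^\cc}\le\int\big\langle(1+\gamma\cdot\nabla d)\psi,\psi\big\rangle\,\dd\mu_M.
\end{equation}

We use \eqref{key} twice. First, by Lemmas~\ref{lem-trace} and~\ref{lem-layer} its right-hand side is at most $C\|\psi\|^2_{H^{3/4}}$. So $h_k$ is bounded in $H^{-3/4}$, and by \eqref{wk} the sequence $w_k$ is bounded in $H^{1/4}(\RR^n)$. Hence $(u_k)$ is relatively compact in $L^2_{\rm loc}$. Let $u$ be a limit point. It belongs to $L^2$ and vanishes in $\Omega^\cc$.

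Second, by Lemma~\ref{lem-layer} the right-hand side of \eqref{key} tends to $2\|P_+\psi\|^2_\Sigma$. Passing to the limit in \eqref{wk} we get
\[
\big|\langle f,\psi\rangle_\Omega-\langle u,(1-S)\psi\rangle_\Omega\big|\le\sqrt2\,\|P_+\psi\|_\Sigma.
\]
Lemma~\ref{lem-weak} with $\Pi=P_+$ shows that $u\in\dom A^\Omega_1$ and $(S+1)u=f$. By injectivity the limit point is unique.
\end{proof}

By Lemma~\ref{lem-main} the symmetric operator $A^\Omega_1$ is surjective. Hence it is self-adjoint, and so is $A^\Omega_m=A^\Omega_1+(m-1)\beta$. Put $R:=\big((A^\Omega_1)^{-1}\beta\big)\oplus0$. By \eqref{energy2} and \eqref{h14}, $R$ is bounded from $L^2$ to $H^{1/4}(\RR^n)$. In particular it is compact if $\Omega$ is bounded.

In view of \eqref{change} it remains to show that $\|R_M-R\|\to0$. By weak compactness it suffices to prove that $v_k:=(R_{M_k}-R)f_k\to0$ in $L^2$ for all sequences as in Lemma~\ref{lem-main}. Both $R_{M_k}f_k$ and $Rf_k$ tend to $Rf$ in $L^2_{\rm loc}$, so $v_k\to0$ locally. The exterior of a large ball lies either in $\Omega^\cc$ or in $\Omega$. In the first case we conclude by \eqref{energy}. In the second case take $\zeta\in C_c^\infty(\RR^n)$ equal to $1$ near $\Omega^\cc$. Since $(S+1)v_k=0$ in $\Omega$, we have
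\[
\|(1-\zeta)v_k\|\le\big\|(S+1)\big((1-\zeta)v_k\big)\big\|=\|(\gamma\cdot\nabla\zeta)v_k\|\to0.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{thm-plane} (planar domains)}\label{sec-plane}

After a unitary change of basis, $\gamma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\gamma_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $S$ has real coefficients, and it suffices to study it on $\RR^2$-valued functions. We identify such a function $(u_1,u_2)$ with $u=u_1-iu_2$, and the plane with $\CC$. The scalar product becomes $(u,v)=\Re\int u\bar v$, one has $S(iu)=-iSu$, and for real $V$
\[
(S+V)u=f\quad\Longleftrightarrow\quad2\bar\partial u+V\bar u=\bar f.
\]
The fundamental solution of $2\bar\partial$ is $k(x):=1/(2\pi x)$.

Let $V=M\one_{\Omega^\cc}$, $u\in H^1(\RR^2)$ and $f=(S+V)u$. Then $\int V|u|^2\le\|f\|\|u\|$. Moreover $u^2\in W^{1,1}(\RR^2)$, and $\bar\partial(u^2)=u\bar f-V|u|^2$ has $L^1$-norm at most $2\|f\|\|u\|$. From $u^2=2k*\bar\partial(u^2)$ we get $\|u^2\|_{L^{3/2}(\Omega)}\le C\|f\|\|u\|$. Together these bounds give $\|u\|\le C\|f\|$, and then
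\begin{equation}\label{plane-est}
\|u\|_{L^3(\Omega)}+\sqrt M\,\|u\|_{\Omega^\cc}\le C\|f\|
\end{equation}
with $C$ independent of $M$. So the self-adjoint operator $B^\Omega_{0,M}=\beta(S+V)$ is invertible, and $G_M:=(S+M\one_{\Omega^\cc})^{-1}$ is uniformly bounded. Its adjoint is $G_M^*g=-iG_M(ig)$. Therefore
\begin{equation}\label{theta}
\theta_M(f,g):=\frac{\dd}{\dd M}(G_Mf,g)=-(\one_{\Omega^\cc}G_Mf,G_M^*g)=\int_{\Omega^\cc}\Im\big(G_Mf\cdot\overline{G_M(ig)}\big)\,\dd x.
\end{equation}
A \emph{bump at} $a\in\Omega$ is a real function $\rho_a\in C_c^\infty(\Omega)$ that is radial about $a$, is supported in a disk centered at $a$ and contained in $\Omega$, and has integral $1$.

\begin{lemma}[Monotonicity]\label{lem-mono}
Let $\rho_a,\rho_b$ be bumps and $c,c'\in\CC$. Then $\theta_M(\rho_a,\rho_a)\ge0$, and there is $C$ independent of $M$ such that
\[
|\theta_M(c\rho_a,c'\rho_b)|\le C\big(\theta_M(\rho_a,\rho_a)+\theta_M(\rho_b,\rho_b)\big).
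\]
\end{lemma}

\begin{proof}
\emph{Step 1: a truncated problem.} Let $L$ be large and $E:=\overline{B(0,L)}\setminus\Omega$. Consider the equation
\begin{equation}\label{vekua}
U+k*(M\one_E\bar U)=\bar c\,k(\cdot-a)
\end{equation}
for $U\in C(E)$. The integral operator in it is real-linear and compact. The equation itself extends any solution to $\CC\setminus\{a\}$, where $2\bar\partial U+M\one_E\bar U=0$. Put $s:=k*(M\one_E\bar U/U)$, the quotient being $0$ where $U=0$. Then $s$ is continuous and vanishes at infinity, and $e^sU$ is holomorphic in $\CC\setminus\{a\}$. By Liouville's theorem,
\[
e^{s}U=e^{s(a)}\,\bar c\,k(\cdot-a).
\]
For $c=0$ this gives $U=0$. So \eqref{vekua} has a unique solution $U_{a,c}$ by the Fredholm alternative. For $c\ne0$ it shows that $U_{a,c}$ has no zeros. As $U_{a,c}$ is real-linear in $c$, the function $\Delta_a:=\Im(U_{a,1}\overline{U_{a,i}})$ has no zeros in $\CC\setminus\{a\}$. It is positive near $a$, hence everywhere.

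\emph{Step 2: dependence on $a$.} Fix $x\in E$. The real and imaginary parts of $U(x)$ are bounded real-linear functionals of the right-hand side of \eqref{vekua} in $C(E)$. Each of them is the real part of a bounded complex-linear functional. Hence there are holomorphic functions $F_1,F_2$ on $\Omega$ with
\[
U_{a,c}(x)=\Re\big(\bar cF_1(a)\big)+i\,\Re\big(\bar cF_2(a)\big),\qquad\Delta_a(x)=\Im\big(F_1(a)\overline{F_2(a)}\big).
\]
So $\phi:=F_1/F_2$ maps $\Omega$ into the upper half-plane. The quantities $\Im(U_{a,c}\overline{U_{b,c'}})(x)$ do not change if a matrix from $SL_2(\RR)$ is applied to $(F_1,F_2)$, so we may assume $\phi(a)=i$. Since $\Omega$ is connected, the Schwarz--Pick lemma along a chain of disks confines $\phi(b)$ to a compact subset of the half-plane that depends only on $\Omega,a,b$. Now $\Delta_b=|F_2(b)|^2\Im\phi(b)$, so $|U_{b,c'}|^2\le C|c'|^2\Delta_b$ at $x$, and likewise for $a$. Thus
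\begin{equation}\label{pick}
\big|\Im(U_{a,c}\overline{U_{b,c'}})\big|\le C|c||c'|(\Delta_a+\Delta_b)\quad\text{on }E,
\end{equation}
with $C$ independent of $M$ and $L$.

\emph{Step 3: removing the truncation.} The function $\tilde U:=U_{a,c}-\bar c\,k(\cdot-a)+\bar c\,k*\rho_a$ solves $(S+M\one_E)\tilde U=c\rho_a$ and is $O(1/|x|)$ at infinity. By the mean value property it equals $U_{a,c}$ in $\Omega^\cc$. Let $u:=G_M(c\rho_a)$, and let $\zeta\in C_c^\infty(B(0,L))$ equal $1$ on $B(0,L-1)$ with $|\nabla\zeta|\le2$. Then $w:=\tilde U-\zeta u$ solves $(S+M\one_E)w=-(\gamma\cdot\nabla\zeta)u$, and the right-hand side is supported in $E$. Multiply by $w$ and integrate over large disks. The boundary terms vanish in the limit, so $M\|w\|_E\le2\|u\|_{\{|x|>L-1\}}$.

Hence $\one_EU_{a,c}\to G_M(c\rho_a)$ in $L^2(\Omega^\cc)$ for $L\to\infty$. Integrating $\Delta_a>0$ and \eqref{pick} over $E$ and using \eqref{theta}, we obtain the lemma.
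\end{proof}

The function $M\mapsto(G_M\rho_a,\rho_a)$ is non-decreasing and bounded, so its derivative is integrable on $(1,\infty)$. By Lemma~\ref{lem-mono} the same holds for $\theta_M(c\rho_a,c'\rho_b)$. The functions $c\rho_a$ span a dense subspace of $L^2(\Omega)$, so $\one_\Omega G_M\one_\Omega$ converges weakly.

We return to $\CC^2$-valued functions. By the above and \eqref{plane-est}, the self-adjoint operators $T_M:=(B^\Omega_{0,M})^{-1}=G_M\beta$ converge weakly to a self-adjoint operator $T=T_\Omega\oplus0$. Let $M_k\to+\infty$ and $f_k\to f$ weakly. The functions $T_{M_k}f_k$ are bounded in $L^3(\Omega)$, are bounded in $H^1_{\rm loc}(\Omega)$ by ellipticity, and tend to $0$ in $L^2(\Omega^\cc)$. So they form a relatively compact set in $L^2(\RR^2)$.

Taking $f_k$ constant we see that $T_M\to T$ strongly. For general $f_k$ it follows that $\langle T_{M_k}f_k,g\rangle=\langle f_k,T_{M_k}g\rangle\to\langle Tf,g\rangle$, and hence $T_{M_k}f_k\to Tf$ in $L^2$. The operator $T$ inherits the bounds in $L^3(\Omega)$ and $H^1_{\rm loc}(\Omega)$, so it is compact and $Tf_k\to Tf$. This proves $\|T_M-T\|\to0$.

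Finally, $D_0Tf=f$ in $\Omega$, so $T_\Omega$ is injective. Put $A^\Omega_0:=T_\Omega^{-1}$ and apply \eqref{change} with $m_0=0$.\qed

\section{Proof of Theorem \ref{thm-counter} (counterexamples)}\label{sec-counter}

Let $n\ge4$ and $\Gamma:=\gamma_1\gamma_2\gamma_3\gamma_4$. This matrix is Hermitian, has square $1$, and anticommutes with $\gamma_1,\dots,\gamma_4$.

\subsection{A periodic problem}
Write the points of $\RR^4$ as $(x,y)\in\RR^3\times\RR$ and put $\TT^3:=\RR^3/(2\pi\mathbb Z)^3$. In this subsection all functions depend on these four variables only.

\begin{lemma}\label{lem-cell}
There are a real number $\tau\ne0$, a positive function $h_*\in C^\infty(\TT^3)$, and a $C^1$ matrix function $\Phi$ on $\{(x,y)\in\TT^3\times\RR:y\le h_*(x)\}$ commuting with $\Gamma$, such that $S\Phi=0$, $|\Phi-1|\le Ce^{y/2}$, and
\begin{equation}\label{inter}
(\gamma\cdot\nu)\,\Phi e^{-\tau\Gamma}=\Phi e^{-\tau\Gamma}\gamma_4\quad\text{for }y=h_*(x),
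\end{equation}
where $\nu$ is the upward unit normal of the graph.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to quaternions.} The matrices $q_j:=\Gamma\gamma_j\gamma_4$, $j=1,2,3$, commute with $\Gamma$ and $\gamma_4$ and satisfy $q_j^2=q_1q_2q_3=-1$. So they generate a real algebra that we identify with the quaternions $\HH$. Put $\cD:=\sum_{j=1}^3q_j\partial_j$. This operator is self-adjoint in the real Hilbert space $L^2(\TT^3,\HH)$, with $\cD^2=-\Delta_x$, and $\gamma_4S=\partial_y-\Gamma\cD$.

Let $h$ be a real trigonometric polynomial with zero mean and let $s>0$ be small. Put $p:=\cD h$ and $U:=(1+sp)/|1+sp|$. On the graph $y=sh(x)$ one has $\gamma_4(\gamma\cdot\nu)=(1+s\Gamma p)/|1+sp|$. We look for $\HH$-valued functions $u_\pm$ in $\{y\le sh(x)\}$ and $c\in\HH$ with
\begin{equation}\label{cell}
(\partial_y\mp\cD)u_\pm=0,\qquad u_-=Uu_+\text{ on the graph},\qquad (u_+,u_-)\xrightarrow{y\to-\infty}(1,c).
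\end{equation}
Then $\Psi:=\frac{1+\Gamma}2u_++\frac{1-\Gamma}2u_-$ satisfies $S\Psi=0$, and $\gamma_4(\gamma\cdot\nu)\Psi=\gamma_4\Psi\gamma_4$ on the graph. We will show that $c$ is a positive number, different from $1$ for suitable $h$ and $s$. The lemma then follows with $e^{2\tau}:=c$ and $\Phi:=c^{-1/2}\Psi e^{\tau\Gamma}$, after a shift in $y$ that makes the profile positive.

\emph{Step 2: solvability.} Let $Y^k$ be the space of $w$ with $e^{-y/2}w\in H^k(\TT^3\times(-\infty,0),\HH)$. Write $u_+=1+w_+(x,y-sh)$ and $u_-=c+w_-(x,y-sh)$. Then \eqref{cell} becomes $\mathcal L_s(w_+,w_-,c)=(0,0,U)$, where
\begin{gather*}
\mathcal L_s:Y^5\times Y^5\times\HH\to Y^4\times Y^4\times H^{9/2}(\TT^3,\HH),\\
\mathcal L_s(w_+,w_-,c):=\big((\partial_y-\cD+sp\,\partial_y)w_+,\ (\partial_y+\cD-sp\,\partial_y)w_-,\ c+(w_--Uw_+)|_{y=0}\big).
\end{gather*}
Expanding in eigenfunctions of $\cD$, one sees that $\mathcal L_0$ is an isomorphism. Indeed, every non-zero eigenvalue $\lambda$ satisfies $|\lambda|\ge1$. For such $\lambda$ exactly one of the two equations has a homogeneous solution in $Y^5$, namely $e^{|\lambda|y}$, and its coefficient is fixed by the third component. For $\lambda=0$ one integrates from $-\infty$, and the third component fixes $c$.

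Since $\mathcal L_s$ is analytic in $s$, it is invertible for small $s$, with $\mathcal L_s^{-1}=\mathcal L_0^{-1}+O(s)$. This gives a solution of \eqref{cell}. By the Sobolev embedding it is $C^1$ and approaches its limit at the rate $e^{y/2}$.

\emph{Step 3: an identity for $c$.} Denote by $[\,\cdot\,]$ the mean over $\TT^3$. For functions on the graph put $(a,b)_s:=\Re\big[\bar ab\,|1+sp|\big]$, with the associated norm $\|\cdot\|_s$. If $(\partial_y\mp\cD)b_\pm=0$, then $\partial_y(\bar b_-b_+)=\sum_j\partial_j(\bar b_-q_jb_+)$. If, in addition, $b_\pm$ have limits $b_\pm^\infty$ for $y\to-\infty$, the divergence theorem gives
\begin{equation}\label{cauchy}
\big[\bar b_-\,Ub_+\,|1+sp|\big]=\overline{b_-^\infty}\,b_+^\infty,
\end{equation}
the left-hand side being taken on the graph. For $b_\pm=u_\pm$ this shows that $c=\|u_\pm\|_s^2>0$.

Let $H:=e^{y|\cD|}h$, which is real and harmonic, and put $a_\pm:=1-\frac s2(\partial_y\pm\cD)H$. Then $(\partial_y\mp\cD)a_\pm=0$, $a_\pm^\infty=1$ and $a_-=\overline{a_+}$. By \eqref{cauchy},
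\[
(u_+,a_+)_s=(u_-,Ua_+)_s=c,\qquad(a_-,u_-)_s=(a_-,Uu_+)_s=1.
\]
Hence $\|u_+-a_+\|_s^2=\|a_+\|_s^2-c$ and $\|c^{-1}u_--a_-\|_s^2=\|a_-\|_s^2-c^{-1}$. As $|a_+|=|a_-|$, we obtain
\begin{equation}\label{cid}
c-c^{-1}=\|c^{-1}u_--a_-\|_s^2-\|u_+-a_+\|_s^2.
\end{equation}

\emph{Step 4: expansion in $s$.} Put $g:=|\cD|h$. On the graph,
\begin{align*}
a_\pm&=1-\tfrac s2(g\pm p)-\tfrac{s^2}2h\big(|\cD|g\pm\cD g\big)+O(s^3),\\
U&=1+sp-\tfrac{s^2}2|p|^2+O(s^3).
\end{align*}
Using $p^2=-|p|^2$ we find, in every Sobolev norm,
\[
Ua_+-a_-=s^2Q+O(s^3),\qquad Q:=-h\cD g-\tfrac12gp=-\cD(hg)+\tfrac12g\cD h.
\]
Note that $[Q]=0$, because $|\cD|\partial_j$ is skew-symmetric. The differences $u_\pm-a_\pm$, together with the constant $c-1$, solve the problem of Step 2 with the right-hand side $(0,0,Ua_+-a_-)$. Let $\Pi_\pm$ be the spectral projectors of $\cD$ for $\pm(0,\infty)$. Then $c=1+O(s^3)$, and on the graph
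\[
u_+-a_+=-s^2\Pi_+Q+O(s^3),\qquad u_--a_-=s^2\Pi_-Q+O(s^3).
\]
Identify imaginary quaternions with vectors in $\RR^3$, so that $\cD Q=-\operatorname{div}Q+\curl Q$. Then \eqref{cid} gives
\begin{equation}\label{helicity}
c-c^{-1}=-s^4\big[Q\cdot|\cD|^{-1}\curl Q\big]+O(s^5)=-\tfrac14s^4\,\mathcal I+O(s^5),
\end{equation}
where $\mathcal I:=\big[X\cdot|\cD|^{-1}\curl X\big]$ and $X:=g\nabla h$. Here we used that gradients do not contribute to this quadratic form.

\emph{Step 5: choice of $h$.} Let
\[
k_1=(2,0,0),\quad k_2=(0,3,0),\quad k_3=(0,0,6),\quad k_4=k_1+k_2+k_3,
\]
with lengths $(r_1,r_2,r_3,r_4)=(2,3,6,7)$. Take $h:=h_1+h_2+h_3+h_4$, where $h_j:=\cos(k_j\cdot x)$ for $j\le3$ and $h_4:=\sin(k_4\cdot x)$. Modulo gradients,
\[
X=\sum_{j<l}(r_j-r_l)\,h_j\nabla h_l,
\]
and each summand is symmetric in $j,l$ modulo gradients. It has the frequencies $\pm k_j\pm k_l$.

A component $A\cos(\xi\cdot x)+B\sin(\xi\cdot x)$ of $X$ contributes $\det(A,\xi,B)/|\xi|$ to $\mathcal I$. This vanishes if $\pm\xi$ comes from only one summand, since $A$ and $B$ are then parallel. The remaining frequencies are $\xi=k_j+k_l=k_4-k_i$, where $(j,l,i)$ is a cyclic permutation of $(1,2,3)$. For them
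\[
A=\tfrac12(r_i-r_4)k_4,\qquad B=-\tfrac12(r_j-r_l)k_l,\qquad\det(k_4,\xi,k_l)=36,
\]
so the contribution is $-9(r_j-r_l)(r_i-r_4)/|\xi|$. Therefore
\[
\mathcal I=9\Big(\frac{16}{\sqrt{40}}-\frac{15}{\sqrt{45}}-\frac1{\sqrt{13}}\Big)>9\,(2.529-2.237-0.278)>0.
\]
By \eqref{helicity}, $c\ne1$ for small $s>0$.
\end{proof}

\subsection{Wrinkling the boundary}
By a \emph{polyhedron} we mean a bounded Lipschitz domain $G\subset\RR^4$ whose closure is a finite union of simplices. A \emph{flat piece} is a connected, relatively open subset of $\partial G$ contained in a hyperplane. With $G$ we associate the Lipschitz domain $\Omega:=G\times I$, where $I:=(0,1)^{n-4}$; for $n=4$ this is $G$ itself. We write $\Omega_j:=G_j\times I$ in the same way.

A piecewise constant real function $t$ on $\partial G$ is regarded as a function on $\partial G\times I$ and is extended by $0$ to the rest of $\Sigma$. Then $e^{t\Gamma}(\gamma\cdot\nu)e^{t\Gamma}=\gamma\cdot\nu$ a.e.\ on $\Sigma$. Consider the problem
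\begin{equation}\label{twist}
u\in W(\Omega),\qquad(S+1)u=f\text{ in }\Omega,\qquad P_-e^{t\Gamma}u=0\text{ on }\Sigma.
\end{equation}
For $n=4$ one has $\Gamma=\pm\beta$, and this is the generalized MIT bag condition, see \cite{DP}. By Lemma~\ref{lem-green}, a solution satisfies
\begin{gather}
\|u\|^2_\Omega+\tfrac12\|e^{t\Gamma}u\|^2_\Sigma=\Re\langle f,u\rangle_\Omega\le\|f\|^2,\label{energy3}\\
\langle f,\psi\rangle_\Omega-\langle u,(1-S)\psi\rangle_\Omega=\langle e^{t\Gamma}u,P_+e^{t\Gamma}\psi\rangle_\Sigma,\qquad\psi\in C^1(\overline\Omega,\CC^N),\label{weak3}
\end{gather}
so it is unique. For test functions we have
\[
\Re\langle(1-S)\psi,\psi\rangle_\Omega\ge\|\psi\|_\Omega^2-\tfrac12\|P_+e^{t\Gamma}\psi\|_\Sigma^2,
\]
hence $\|\psi\|_\Omega\le\|(1-S)\psi\|_\Omega+\|P_+e^{t\Gamma}\psi\|_\Sigma$. By the Hahn--Banach theorem there is $u$ satisfying the hypothesis of Lemma~\ref{lem-weak} with $\Pi=P_+e^{t\Gamma}$. Any such $u$ solves \eqref{twist}.

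We write $u=Z^G_tf$ and regard $Z^G_t$ as an operator in $L^2(\RR^n,\CC^N)$. It is compact by \eqref{h14}. By Theorem~\ref{thm-limit}, $R^\Omega_M\to Z^G_0$ in norm.

\begin{lemma}\label{lem-wrinkle}
Let $G$ be a polyhedron, $F$ a finite disjoint union of flat pieces, and $\varsigma\in\{-1,1\}$. There are polyhedra $G_j\supset G$ such that
\[
\big\|Z^{G_j}_t-Z^G_{t+\varsigma\tau\one_F}\big\|\xrightarrow{j\to\infty}0\quad\text{for every constant }t\in\RR.
\]
They are obtained by replacing each piece of $F$ by the graph of a non-negative, compactly supported, piecewise affine function. These functions tend to $0$ uniformly and have Lipschitz constants at most $\|\nabla h_*\|_\infty+2$.
\end{lemma}

\begin{proof}
We use oscillating test functions. For each piece $F'$ of $F$ choose Cartesian coordinates $(x,y)$ of orientation $\varsigma$ in $\RR^4$ such that $F'\subset\{y=0\}$ and the $y$-axis points outward. The matrix $\Gamma$ built from the new coordinates is $\varsigma\Gamma$. So Lemma~\ref{lem-cell} holds in them with $\tau$ replaced by $\varsigma\tau$.

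Given $j$, choose a compact set $K\subset F'$ with $\cH^3(F'\setminus K)<1/j$. Choose cut-off functions $\zeta\in C_c^\infty(F')$ and $\chi\in C_c^\infty(\RR^4)$ with values in $[0,1]$ and equal to $1$ near $K$. We take $\supp\chi$ so close to $K$ that near it $\zeta(x)=1$ and $G=\{y<0\}$, and that the supports for different pieces are disjoint. Let $G_j$ be obtained by raising each $F'$ to the graph $y=\eps\zeta(x)h_*(x/\eps)$, and put
\[
\Phi_j:=1+\sum_{F'}\chi\cdot\big(\Phi(\cdot/\eps)-1\big)\quad\text{in }\overline{G_j}.
\]
These functions are uniformly bounded, and $S\Phi_j=\sum_{F'}(\gamma\cdot\nabla\chi)(\Phi(\cdot/\eps)-1)$. For fixed cut-offs, $\Phi_j-1$ and $S\Phi_j$ are $O(\sqrt\eps)$ in $L^2(G_j)$. Choose $\eps<1/j$ so small that both norms are less than $1/j$ and $\eps\|\nabla\zeta\|_\infty\|h_*\|_\infty\le1$. By \eqref{inter}, on the part of $\partial G_j$ above $K$,
\begin{equation}\label{inter2}
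P_+^{(j)}e^{t\Gamma}\Phi_j=\Phi_je^{-\varsigma\tau\Gamma}P_+e^{(t+\varsigma\tau)\Gamma},
\end{equation}
where $P_+^{(j)}$ and $P_+$ refer to the normals of $G_j$ and of $F'$ respectively.

Now extend $\Phi_j$ to a $C^1$ function on $\RR^4$. Replace each graph function by a piecewise affine interpolant so close to it in $W^{1,\infty}$ that the above bounds persist and \eqref{inter2} holds up to an error $C_t/j$. Then $G_j$ is a polyhedron.

Let $\psi$ be a test function, $\psi_j:=\Phi_j\psi$ and $t':=t+\varsigma\tau\one_F$. Since $S\psi_j=(S\Phi_j)\psi+\sum_k\gamma_k\Phi_j\partial_k\psi$, we have $\one_{\Omega_j}\psi_j\to\one_\Omega\psi$ and $\one_{\Omega_j}S\psi_j\to\one_\Omega S\psi$ in $L^2$. Moreover,
\[
\limsup_{j\to\infty}\big\|P^{(j)}_+e^{t\Gamma}\psi_j\big\|_{\partial\Omega_j}\le C\big\|P_+e^{t'\Gamma}\psi\big\|_{\partial\Omega}
\]
with $C$ independent of $\psi$. Above $K$ this follows from \eqref{inter2}. The part above $F'\setminus K$ has area $O(1/j)$. On $\partial G\setminus F$ one has $\Phi_j=1$, and on $G_j\times\partial I$ one uses $\|\Phi_j-1\|_{G_j}\to0$.

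Let $f_j\to f$ weakly and $u_j:=Z^{G_j}_tf_j$. The surface measures of $\partial\Omega_j$ have a common growth constant, since each boundary is covered by a fixed number of uniformly Lipschitz graphs. By \eqref{energy3} and \eqref{h14}, the sequence $(u_j)$ is relatively compact in $L^2$. Any limit point $u$ vanishes in $\Omega^\cc$. Passing to the limit in \eqref{weak3} for $u_j$ and $\psi_j$, we see that $u$ satisfies the hypothesis of Lemma~\ref{lem-weak} with $\Pi=P_+e^{t'\Gamma}$. Hence $u_j\to Z^G_{t'}f$. Since $Z^G_{t'}$ is compact, this implies convergence in norm.
\end{proof}

Applying the lemma several times with $F$ of full measure in the boundary, we obtain the following statement.
\begin{itemize}
\item[($*$)] Let $G$ be a polyhedron, $T\in\tau\mathbb Z$ and $\eps>0$. There is a polyhedron $G'\supset G$ in the $\eps$-neighborhood of $G$ with $|G'\setminus G|<\eps$ and $\|Z^{G'}_t-Z^G_{t+T}\|<\eps$ for all $t$ in a prescribed finite set of constants.
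\end{itemize}

\subsection{Construction of the domains}
Fix a non-zero $\phi\in C_c^\infty(I)$, with $\phi=1$ if $n=4$, and a vector $e\ne0$ with $\Gamma e=-e$. Put $C_0:=1+\|\nabla\phi\|/\|\phi\|$. Use \eqref{weak3} and \eqref{energy3} with $f=\psi=\phi e$ and a constant $t$. This gives
\[
\|\psi\|_\Omega^2\le C_0\|Z^G_t\|\,\|\psi\|^2_\Omega+\sqrt2\,e^{-t}\|\psi\|_\Omega\|\psi\|_\Sigma,
\]
and hence
\begin{equation}\label{large}
\liminf_{t\to+\infty}\|Z^G_t\|\ge1/C_0\quad\text{for every polyhedron }G.
\end{equation}

\emph{Proof of \textup{(c)}.} By \eqref{large} and ($*$) there are polyhedra $G$ of arbitrarily small volume with $\|(A^\Omega_1)^{-1}\|=\|Z^G_0\|>1/(2C_0)$. For them $E_1\big((A^\Omega_0)^2\big)\le(2C_0+1)^2$.

\emph{Proof of \textup{(a)}.} The surface measures of all boxes have a common growth constant. By \eqref{h14} and the Sobolev embedding, $\|Z^G_0\|\le C|G|^{1/(4n)}$ for cubes $G$. Put $\eps:=1/(40C_0)$. Choose a cube $G_0$ with $\|Z^{G_0}_0\|<10\eps$, and then $T\in\tau\mathbb Z$ with $\|Z^{G_0}_T\|>30\eps$, which is possible by \eqref{large}.

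Using ($*$) and Theorem~\ref{thm-limit}, choose inductively polyhedra $G_k\supset G_{k-1}$ and then numbers $M_k\ge k$ such that
\[
\big\|Z^{G_k}_t-Z^{G_{k-1}}_{t-(-1)^kT}\big\|<2^{-k}\eps\ \text{ for }t\in\{0,\pm T\},\qquad\big\|R^{\Omega_k}_{M_k}-Z^{G_k}_0\big\|<\eps.
\]
At each step we take $G_k$ so close to $G_{k-1}$ that the domain $\Omega:=\bigcup_k\Omega_k$ is bounded and $\|R^\Omega_{M_k}-R^{\Omega_k}_{M_k}\|<\eps$ for all $k$. This is possible by \eqref{cont}, because $M_k$ is fixed before $G_{k+1}$ is chosen.

By telescoping, $R^\Omega_{M_k}$ is within $3\eps$ of $Z^{G_0}_0$ for even $k$, and within $3\eps$ of $Z^{G_0}_T$ for odd $k$. So $E_1\big((B^\Omega_{1,M})^2\big)=\|R^\Omega_M\|^{-2}$ has no limit. A weak limit of $R^\Omega_M$ would be within $3\eps$ of both operators, whose distance exceeds $20\eps$. So it does not exist.

\emph{Proof of \textup{(b)}.} Let $G_0:=(0,1)^4$. Let $F_1,F_2,\dots$ be disjoint open three-dimensional cubes in a compact part of the interior of one side of $G_0$. Suppose that $G_{k-1}$ has been obtained by wrinkling $F_1,\dots,F_{k-1}$, and put
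\[
\delta_k:=\big\|Z^{G_{k-1}}_{\tau\one_{F_k}}-Z^{G_{k-1}}_0\big\|.
\]
Then $\delta_k>0$. Indeed, the range of $Z^{G_{k-1}}_0$ contains smooth functions that do not vanish on $F_k\times I$, while the conditions $P_-u=0$ and $P_-e^{\tau\Gamma}u=0$ together imply $u=e^{2\tau\Gamma}u$, that is, $u=0$.

Choose $M_k\ge k$ with $\omega(M_k)\le\delta_k/k$, then $G_k$ by Lemma~\ref{lem-wrinkle} with $F=F_k$, and then $M'_k\ge M_k$, in such a way that the three norms
\[
\big\|R^{\Omega_{k-1}}_{M_k}-Z^{G_{k-1}}_0\big\|,\qquad\big\|Z^{G_k}_0-Z^{G_{k-1}}_{\tau\one_{F_k}}\big\|,\qquad\big\|R^{\Omega_k}_{M'_k}-Z^{G_k}_0\big\|
\]
are less than $\delta_k/8$. The wrinkles have disjoint supports and a common Lipschitz constant, so $\Omega:=\bigcup_k\Omega_k$ is a bounded Lipschitz domain. By \eqref{cont} we can make their volumes decrease so fast that $\|R^\Omega_{M_k}-R^{\Omega_{k-1}}_{M_k}\|$ and $\|R^\Omega_{M_k'}-R^{\Omega_k}_{M_k'}\|$ are also less than $\delta_k/8$ for all $k$.

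Then $\|R^\Omega_{M_k}-R^\Omega_{M_k'}\|\ge3\delta_k/8$. Hence for one of the values $M\in\{M_k,M'_k\}$
\[
\|R^\Omega_M-R\|\ge\tfrac3{16}\delta_k\ge\tfrac3{16}k\,\omega(M),
\]
with $R$ as in Section~\ref{sec-limit}. The claim follows by \eqref{change}.\qed

\section{Proof of Theorem \ref{thm-rate} (regularity and rate)}\label{sec-rate}

For $u,w\in H^1(\RR^n,\CC^N)$ consider the exterior Robin form, which also underlies \cite{P,BKMP}:
\[
q_M(u,w):=\langle\nabla u,\nabla w\rangle_{\Omega^\cc}+M^2\langle u,w\rangle_{\Omega^\cc}-M\langle u,w\rangle_\Sigma.
\]
We have $\langle Su,Sw\rangle=\langle\nabla u,\nabla w\rangle$ in $\RR^n$. Together with Green's formula in the exterior this gives
\begin{equation}\label{form}
\langle Su,Sw\rangle_\Omega+\langle(S+M)u,(S+M)w\rangle_{\Omega^\cc}=\langle\nabla u,\nabla w\rangle_\Omega+q_M(u,w)+2M\langle P_-u,w\rangle_\Sigma.
\end{equation}
Let $u=R_Mf$ with $f$ vanishing in $\Omega^\cc$. Then $(S+M)u=0$ in $\Omega^\cc$, and \eqref{energy} gives $\|Su\|_\Omega=\|f-u\|_\Omega\le\|f\|$. Hence
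\begin{equation}\label{apriori}
\|\nabla u\|_\Omega^2+q_M(u,u)\le\|Su\|^2_\Omega\le\|f\|^2.
\end{equation}

\subsection{Regularity}
Let $0\le\phi\in C^1_c(\RR^n)$ and $L:=\max\phi$. Apply the coarea formula to the function equal to $L$ in $\Omega$ and to $\phi$ in $\Omega^\cc$. By \eqref{meanconv},
\[
\int_{\Omega^\cc}|\nabla\phi|\,\dd x+\int_\Sigma(L-\phi)\,\dd\sigma=\int_0^L\Per\big(\Omega\cup\{\phi>t\}\big)\dd t\ge L\sigma(\Sigma)-\Lambda\int_{\Omega^\cc}\phi\,\dd x.
\]
Taking $\phi=|u|^2$ and using density, we get $\|u\|_\Sigma^2\le2\|u\|_{\Omega^\cc}\|\nabla u\|_{\Omega^\cc}+\Lambda\|u\|^2_{\Omega^\cc}$ for all $u\in H^1$. Hence $q_M(u,u)\ge-\Lambda M\|u\|^2_{\Omega^\cc}$. Now \eqref{energy} and \eqref{apriori} yield $\|\nabla R_Mf\|_\Omega^2\le(1+\Lambda)\|f\|^2$. By Theorem~\ref{thm-limit} this bound passes to $Rf$. The functions $Rf$ exhaust $\dom A^\Omega_m$, which proves (a).

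\subsection{Rate of convergence}
We show that for all bounded convex $\Omega$
\begin{equation}\label{dyadic}
\|\one_\Omega(R_M-R_{2M})\one_\Omega\|\le C/M,\qquad C=C(n).
\end{equation}
By \eqref{cont} and approximation from outside we may assume that $\Omega$ is smooth. Use the coordinates $(s,t)\mapsto s+t\nu(s)$ in $\Omega^\cc$. Let $\kappa_j\ge0$ be the principal curvatures, $\partial_j$ the derivatives in $s$ along the principal directions, and $J:=\prod_j(1+t\kappa_j)$. An integration by parts in $t$ gives
\[
q_M(u,u)=\int_\Sigma\int_0^\infty\bigg(|\partial_tu+Mu|^2J+\sum_{j=1}^{n-1}\frac{|\partial_ju|^2J}{(1+t\kappa_j)^2}+M|u|^2\partial_tJ\bigg)\dd t\,\dd\sigma(s).
\]
In particular $q_M\ge0$. Each of the weights $J$, $J(1+t\kappa_j)^{-2}$ and $\partial_tJ$ changes by a factor of at most $2^{n+1}$ when $t$ is doubled or halved. For $\lambda\in\{\frac12,2\}$ put $v^\lambda(s,t):=v(s,\lambda t)$ in $\Omega^\cc$ and $v^\lambda:=v$ in $\Omega$. Then
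\begin{equation}\label{dilate}
q_{\lambda M}(v^\lambda,v^\lambda)\le C(n)\,q_M(v,v).
\end{equation}

Let $f,g$ vanish in $\Omega^\cc$, and put $u:=R_Mf$ and $v:=R_{2M}g$. The self-adjointness of $B^\Omega_{1,2M}$ and Green's formula give
\[
\langle(R_M-R_{2M})f,\beta g\rangle=-\langle(\gamma\cdot\nu)u,\beta v\rangle_\Sigma=\langle P_-u,\beta v\rangle_\Sigma-\langle\beta u,P_-v\rangle_\Sigma.
\]
Apply \eqref{form} to $u$ and $w:=\beta v^\lambda$ with $\lambda=\frac12$. By the Cauchy--Schwarz inequality for $q_M$, \eqref{dilate} and \eqref{apriori},
\begin{align*}
2M|\langle P_-u,\beta v\rangle_\Sigma|&\le\|Su\|_\Omega\|Sv\|_\Omega+\|\nabla u\|_\Omega\|\nabla v\|_\Omega+Cq_M(u,u)^{1/2}q_{2M}(v,v)^{1/2}\\
&\le C\|f\|\|g\|.
\end{align*}
The other term is estimated in the same way, with the roles of $u$ and $v$ exchanged and $\lambda=2$. This proves \eqref{dyadic}. Summing over the masses $2^kM$ and using Theorem~\ref{thm-limit}, we get $\|\one_\Omega(R_M-R)\one_\Omega\|\le C/M$.

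Now use the notation of \eqref{change} with $m_0=1$. By \eqref{energy} and self-adjointness, $\one_{\Omega^\cc}T_M$ and $T_M\one_{\Omega^\cc}$ are $O(M^{-1/2})$. The same then holds for $\one_{\Omega^\cc}X_M$ and $X_M\one_{\Omega^\cc}$. The operators $Y$ and $X$ commute with $\one_\Omega$, so \eqref{change} gives
\[
\|\one_\Omega(X_M-X)\one_\Omega\|\le C\|\one_\Omega(T_M-T)\one_\Omega\|+C\|X_M\one_{\Omega^\cc}\|\,\|\one_{\Omega^\cc}T_M\|=O(1/M).
\]
Finally, take $z=\rmi$ and put $K_M:=\one_\Omega X_M$, which is a compact operator. In the operator norm,
\[
\big((B^\Omega_{m,M})^2+1\big)^{-1}=K_M^*K_M+O(1/M),\qquad K_MK_M^*=XX^*+O(1/M).
\]
The operators $K_M^*K_M$ and $K_MK_M^*$ have the same non-zero eigenvalues, so the min-max principle completes the proof of (b).\qed

\begin{remark}
Two questions are not settled here. The first is whether Theorem~\ref{thm-plane} has an analogue for arbitrary bounded domains in $\RR^3$. The proof in Section~\ref{sec-plane} relies on complex analysis, while the quantity $\mathcal I$ in \eqref{helicity} vanishes for profiles that depend on two variables only. The second is whether $r(M)$ decays like a power of $M$ for all Lipschitz domains when $n\in\{2,3\}$.
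\end{remark}

\end{document}
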